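# Full Rejuvenation without Chaos in the Edwards-Anderson Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the Ising Edwards-Anderson spin glass with Gaussian couplings responds to temperature cycles performed at a finite rate, in any dimension $d\ge2$. The temperatures tend to zero with fixed ratios, and the times are powers of $1/T$. We prove that a stop at $T_1$ leaves no trace on the aging observed a time $t$ after cooling to $T_2$ if and only if $T_2\ln t\le T_1\ln t_{\rm cool}$. The same threshold decides whether memory is free of transients. These results hold for both the autocorrelation and the zero-field-cooled magnetization, and temperature chaos plays no part in them. They cover linear cooling from high temperature in samples that grow as a power of $1/T$, and samples of any size after a preliminary anneal. For an equilibrated start we obtain the aging curves and the degree of partial rejuvenation in closed form.

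## I. Introduction: the phenomena and the main result

A temperature cycle has three stages:

1. The sample is cooled to $T_1$ and held there for a time $t_1$.
2. It is cooled to $T_2<T_1$ and held for a time $t_2$.
3. It is heated back to $T_1$.

In experiments, aging restarts during the second stage [1]. This rejuvenation is called *full* if the signal equals the one obtained without the stop at $T_1$. Memory is called *perfect* if the third stage continues the first.

Berthier and Young [2] simulated such cycles in the Heisenberg spin glass. They found perfect memory, only partial rejuvenation, and no sign of temperature chaos [3]. They then argued phenomenologically that a finite cooling rate can make rejuvenation full without chaos. For activated dynamics their condition is

$$T_2\ln t_2<T_1\ln t_{\rm cool}, \tag{1}$$

where $t_{\rm cool}$ is the time spent near a given temperature while cooling. This regime was beyond their simulations.

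Restarts of aging without chaos are known in two-level and trap models [4] and in the two-dimensional XY model [5]. They have also been reported in simulations of Ising spin glasses [6], although their interpretation was disputed [7]. More recent large-scale simulations of the three-dimensional Ising model reproduce rejuvenation and memory, and attribute rejuvenation to chaos [8,9]. To our knowledge, neither full rejuvenation nor Eq. (1) has been derived from the dynamics of the nearest-neighbor Edwards-Anderson model.

Here we derive both for Ising spins at low temperature, and show that the condition is sharp. The Hamiltonian is

$$H=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j,\qquad S_i=\pm1, \tag{2}$$

on a periodic hypercubic lattice of dimension $d\ge2$ and side $L\ge6$. The couplings are independent Gaussians of mean $J_0$ and unit variance. The spin glass has $J_0=0$.

We use heat-bath dynamics. Each site has a Poisson clock of rate one, and each ring carries a mark uniform in $[0,1]$. The spin flips if the mark is below $f(\Delta H)=1/(1+e^{\Delta H/T})$.

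Let $t$ be the time since the measuring temperature $T$ was reached. We study

$$\chi=\frac{1-\langle S_0(t)S_0(t+\tau)\rangle}{T},\qquad \chi_{\rm zfc}=\frac{\langle S_0(t+\tau)\rangle_h}{h}. \tag{3}$$

Averages and probabilities include the disorder. The first quantity is the observable of Ref. [2], at frequency $\omega=1/\tau$. The second is the response to a small uniform field $h$ switched on at time $t$. Our results hold for $\chi$ at any fixed $J_0$, and for $\chi_{\rm zfc}$ at $J_0=0$.

Section II derives an aging law valid for any sequence of stops. Sections III and IV apply it to rejuvenation and memory. Section V discusses its origins and limits, and Sec. VI summarizes.

## II. Aging at low temperature

### A. Protocols and the aging law

Let $\epsilon\to0$ and put $\Lambda=\ln(1/\epsilon)$. A *protocol* is a finite sequence of stops, at temperatures $T_k=\theta_k\epsilon$ and of durations $t_k=\epsilon^{-\alpha_k}$. The stops are joined by linear ramps of rate $R=\epsilon/t_{\rm cool}$, where $t_{\rm cool}=\epsilon^{-\alpha_c}$ and $\alpha_k>\alpha_c\ge0$. The case $\alpha_c=0$ also covers instantaneous jumps.

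The measurement is made at a final temperature $T=\theta\epsilon$. The times $t$ and $\tau$ are fixed multiples of $\epsilon^{-\alpha}$, with $\alpha>\alpha_c$. The field is $h=\epsilon/\Lambda$, so $h/T\to0$. Products such as $T\ln t$ are always read at leading order, here $\theta\alpha\epsilon\Lambda$.

We fix a finite family of protocols and measurements to be compared. Constants $c,C>0$ may depend on this family, but never on $\epsilon$ or $L$. The sample is prepared in one of three ways.

- **(a) Linear cooling.** The spins start at random, and the first ramp begins at any fixed temperature, for example above $T_c$. We assume $\alpha_c\ge2$ and $L^d\le\epsilon^{-\kappa}$ for a fixed $\kappa\in(0,1)$.
- **(b) Annealing, for any $L$.** The spins start at random and undergo any thermal history. They are then held at $T_0=\theta_0\epsilon$, above all later temperatures, and the first ramp begins there. The holding time is arbitrary outside an exceptional set of total length at most $\epsilon^{-C}$. In particular, most holding times up to $\epsilon^{-C-1}$ qualify.
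- **(c) Equilibrium, for any $L$.** The first ramp begins from the Gibbs state at such a $T_0$.

The measurement probes barriers of height $E=T\ln t$. Define the *reach* of a protocol to be $T_k\ln t_k$ during stop $k$, and $T'\ln t_{\rm cool}$ when a ramp passes through $T'$. The *fictive temperature* $T_f$ is the temperature at the last moment before arrival at $T$ when the reach exceeded $E$. If there is no such moment, $T_f=T_0$.

**Theorem 1.** *Suppose that no earlier stop has reach exactly $E$. For $X=\chi$ or $\chi_{\rm zfc}$, uniformly in the allowed $L$,*

$$X=X_{\rm st}+T\int_0^\infty\frac{d\gamma}{\gamma}\int_{-\infty}^{\infty}du\;\rho(\gamma,u)\,K(u,T_f/T)\,w(\gamma)+o(T), \tag{4}$$

*where*

$$K(u,x)=\tanh\frac u2\left[\tanh\frac u2-\tanh\frac u{2x}\right],$$

$$w(\gamma)=e^{-\gamma t}(1-e^{-\gamma\tau})\ \text{ for }\chi,\qquad w(\gamma)=\gamma\tau e^{-\gamma(t+\tau)}\ \text{ for }\chi_{\rm zfc}.$$

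*For a given preparation, $T$, $\tau$ and $L$, neither $X_{\rm st}$ nor $\rho$ depends on $t$ or on the protocol. Moreover $c\le\rho\le C$. In case (c), $\rho$ is independent of $(\gamma,u)$, so that*

$$\chi=\chi_{\rm st}+\rho\,T\,G(T_f/T)\ln\Big(1+\frac1{\omega t}\Big)+o(T), \tag{5}$$

$$\chi_{\rm zfc}=\chi_{\rm zfc,st}+\rho\,T\,G(T_f/T)\,\frac{\tau}{t+\tau}+o(T), \tag{6}$$

*with $G(x)=\int K(u,x)\,du$.*

For $u\ne0$, $K$ increases strictly with $x$ and vanishes at $x=1$. The same is therefore true of $G$. For example, $G(2)=2\pi-4$.

The rest of this section proves Theorem 1. The aging signal is only of order $\epsilon^2$ in the correlation function, so everything else must be controlled to better than that accuracy.

### B. Which spins can move?

Take a threshold $\delta$ of order $\epsilon\Lambda$. A flip is *permitted* if $|\Delta H|\le\delta$, with $H$ the zero-field energy. A site is *soft* if some orientation of its neighbors makes its flip permitted. Softness depends only on the couplings.

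A site is soft with probability $O(\delta)$, and nonadjacent sites are independent. Any two or three given sites are all soft with probability $O(\delta^2)$ or $O(\delta^3)$ respectively, because each has a bond that does not touch the others.

The *restricted dynamics* uses the same clocks and marks as the true one, but performs only permitted flips. Connected clusters of soft sites then evolve independently in frozen surroundings. Let $W$ be the cluster of the origin. A *class* is a maximal set of configurations linked by permitted flips in $W$.

**Proposition 2.** *One can choose $\delta$ with $2E\le\delta\le C\epsilon\Lambda$ so that the following hold, up to errors $O(\delta^3)$ in probability. Time zero is the moment when the temperature leaves $T_0$.*

*(i) From time zero on, the spin at the origin follows the restricted dynamics, with or without the field.*

*(ii) At time zero, a given site cannot lower the energy by more than $\delta$ by flipping.*

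*(iii) If $|W|=2$, the law at time zero is the Gibbs law at $T_0$ within each class.*

*In case (a), $T_0$ is a point on the first ramp. There $T_0/\epsilon$ and $\delta/\epsilon\Lambda$ depend on the couplings, take finitely many values, and can be made as large as we wish.*

**Proof for (b) and (c).** We first show that the probability currents are small. For given couplings, let $\mu$ be the law of the spins at time zero. Let $S^x$ denote $S$ with spin $x$ reversed. At temperature $T_0$, put

$$F_x(S)=\mu(S)f\big(H(S^x)-H(S)\big),\qquad j_x(S)=F_x(S)-F_x(S^x).$$

Let $\bar j$ be the disorder average of $\sum_S|j_x(S)|$. It does not depend on $x$, and it vanishes in case (c).

During the anneal of case (b), the relative entropy with respect to the Gibbs law decreases at the rate

$$\frac12\sum_{x,S}j_x(S)\ln\frac{F_x(S)}{F_x(S^x)}\ \ge\ \frac12\sum_x\Big(\sum_S|j_x(S)|\Big)^2 .$$

Here we used $(p-q)\ln(p/q)\ge2(p-q)^2/(p+q)$ and the Cauchy-Schwarz inequality. The initial relative entropy is at most $L^d\ln2+2\sum|J_{ij}|/T_0$. Hence the integral of $\bar j^{\,2}$ over the holding time is at most $C/\epsilon$. For any $Q$, we thus have $\bar j\le\epsilon^Q$ outside a set of holding times of length $C\epsilon^{-2Q-1}$.

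Small currents imply approximate detailed balance along short paths. For one flip with energy change $\Delta H$,

$$\mu(S)-e^{\Delta H/T_0}\mu(S^x)=(1+e^{\Delta H/T_0})\,j_x(S).$$

Consider a path $S^{(0)},\dots,S^{(k)}$ that flips sites $x_1,\dots,x_k$ and has energies $H_i$. Telescoping gives

$$\Big|\mu(S^{(0)})-e^{(H_k-H_0)/T_0}\mu(S^{(k)})\Big|\le2e^{\max_i(H_i-H_0)/T_0}\sum_{i=1}^k|j_{x_i}(S^{(i-1)})|. \tag{7}$$

We now fix the constants. Choose an integer $D$ such that the experiment ends before time $\epsilon^{-D}$. Set

$$n=(2d+1)(Dd+4),\quad N=(2d+1)n,\quad \delta_1=(Dd+D+3)T_0\Lambda,\quad \delta=2^N\delta_1 .$$

Choose $Q$ so that $\epsilon^Qe^{3\delta/T_0}\le\epsilon^{Dd+3}$.

For each site $z$, each of the following events has probability $O(\epsilon^{Dd+3})$.

1. *A soft cluster containing $z$ or a neighbor of $z$ has more than $n$ sites.* Such a cluster contains $Dd+4$ pairwise nonadjacent soft sites within bounded distance of $z$.
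2. *A site within distance $n$ of $z$ receives a mark below $2e^{-\delta_1/T_0}$ during the experiment.* Without such a mark, none of these sites flips uphill by more than $\delta_1$, even in the field.
3. *The configuration at time zero is unstable near $z$.* By this we mean that some path of at most $2^N$ flips, within distance $n$ of $z$, never rises more than $\delta$ above the initial energy and ends more than $\delta_1$ below it. To bound this, sum Eq. (7) over configurations and over the boundedly many sequences of sites. The result is $C(e^{-\delta_1/T_0}+e^{\delta/T_0}\bar j)$.

The third bound gives (ii).

Say that the restricted dynamics *refuses* at $z$ if a mark there calls for a flip that is not permitted. We claim that this cannot happen outside the three events.

An uphill refusal requires event 2. For a downhill refusal, let $U$ be the union of the soft clusters containing $z$ or its neighbors, so that $|U|\le N$. The boundary of $U$ is frozen. Applying only the flips in $U$ to the initial configuration therefore reproduces their energy changes and the local field at $z$.

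Erase the loops from this sequence. Fewer than $2^N$ flips remain, each raising the energy by at most $\delta_1$. Appending the refused flip lowers the energy by more than $2^N\delta_1$. This is event 3, which proves the claim.

The first disagreement between the two dynamics at any site is either a refusal or follows a disagreement at a neighbor. A disagreement at the origin therefore traces back to a refusal, along a path whose clocks ring in order. Take $r=\lceil4de\,\epsilon^{-D}\rceil$. Such a path has $r$ or more steps with probability at most $(2d\epsilon^{-D})^r/r!\le2^{-r}$. A refusal within distance $r$ has probability $O(r^d\epsilon^{Dd+3})=O(\epsilon^3)$. This proves (i).

Finally, if $|W|=2$, any two members of a class are linked by at most three permitted flips. Let $\pi$ be the Gibbs law at $T_0$ conditioned on a class $\mathcal K$. For $S\in\mathcal K$,

$$\mu(S)-\pi(S)\mu(\mathcal K)=\sum_{S'\in\mathcal K}\pi(S')\big[\mu(S)-e^{(H(S')-H(S))/T_0}\mu(S')\big].$$

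By Eq. (7), the total error averages to at most $Ce^{3\delta/T_0}\bar j=O(\epsilon^3)$. This proves (iii). ∎

**Proof for (a).** At any threshold of order $\epsilon\Lambda$, the sample contains $m$ pairwise nonadjacent soft sites with probability at most $(C\epsilon^{1-\kappa}\Lambda)^m$. Outside an event of probability $O(\epsilon^3)$, there are therefore at most $n$ soft sites in the whole sample, where $n$ depends only on $d$ and $\kappa$. We may also assume that all $|J_{ij}|\le\Lambda$.

Each site has at most $4^d$ possible flip energies. For any fixed $\lambda>1$, one of the intervals

$$(\lambda^k\epsilon\Lambda,\ \lambda^{k+1}\epsilon\Lambda],\qquad 1\le k\le n4^d+1,$$

thus contains no possible value of $|\Delta H|$ anywhere in the sample. Take the first such $k$, and set

$$\delta=\lambda^{k+1}\epsilon\Lambda,\qquad T_0=\lambda^{k+1/2}\epsilon .$$

Permitted flips then have $|\Delta H|\le\delta/\lambda$. We take $\lambda$ large, and in particular large enough that $T_0$ exceeds all stop and fictive temperatures.

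Below $2T_0$, an uphill flip that is not permitted has rate at most $2\epsilon^{\sqrt\lambda/2}$. We may suppress all such flips at a cost $O(\epsilon^3)$.

Group the configurations of the sample into components linked by permitted flips. Each component has at most $2^n$ members, whose energies differ by at most $2^n\delta/\lambda\le\delta/2$. Leaving a component lowers the minimal energy of the current component by at least $\delta/2$. Since $|H|\le dL^d\Lambda$, there can be at most $4d\epsilon^{-1-\kappa}$ departures.

The ramp from $2T_0$ to $T_0$ lasts at least $\epsilon^{-2}$. On it, permitted flips have rate at least $\frac12\epsilon^{1/\sqrt\lambda}$. Put $\eta=(1-\kappa)/4$. For large $\lambda$, a component that has an exit is left within unit time with probability at least $\epsilon^\eta$, since a path of at most $2^n$ flips suffices.

Now $\epsilon^{-2+\eta}\gg\epsilon^{-1-\kappa}$. Halfway down this ramp the system is therefore in a component with no exit, except with probability smaller than any power of $\epsilon$. This proves (i) and (ii).

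Within that component, a fixed member is reached from any other in unit time with probability at least $\epsilon^\eta$. The chain at temperature $T_0$ thus mixes within time $\epsilon^{-1/2}$, with an error smaller than any power of $\epsilon$. During the last $\epsilon^{-1/2}$ units of time before $T_0$ is reached, the rates differ from their values at $T_0$ by $O(\epsilon^{3/2})$. The law within the component is therefore Gibbs up to $O(\epsilon)$. Since $|W|=2$ has probability $O(\delta^2)$, (iii) follows. ∎

### C. How many slow pairs are there?

Events of probability $O(\delta^3)$ contribute $o(\epsilon)$ to both observables. We may thus discard $|W|\ge3$.

If $W=\{0,y\}$, its four configurations form a square. The energy changes along the sides are $\pm2(h_0\pm J_{0y})$ and $\pm2(h_y\pm J_{0y})$, where $h_0$ and $h_y$ are the fields of the frozen neighbors. Three permitted sides would force $h_0$, $h_y$ and $J_{0y}$ all to be $O(\delta)$. This also has probability $O(\delta^3)$.

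The remaining classes have one, two or three members. Their weights are conserved by the restricted dynamics. Define $X_{\rm st}$ as the value obtained if each of them carries the Gibbs law at $T$ when the measurement starts. It depends on neither $t$ nor the protocol.

Two-state classes relax at rate one, so only three-state classes can contribute to $X-X_{\rm st}$. Write such a class as $\mathsf A\leftrightarrow\mathsf M\leftrightarrow\mathsf B$, where the first move flips the origin and the second flips $y$. Put

$$a=H(\mathsf M)-H(\mathsf A),\qquad b=H(\mathsf M)-H(\mathsf B).$$

Let $\nu(da\,db)$ be the probability that the origin belongs to such a class with these parameters. By translation invariance, $\nu$ is symmetric in $a$ and $b$.

**Lemma 3.** *Up to $O(\delta^3)$ in total variation, $\nu$ has a density $\rho\le C$, with $\rho\ge c$ for $|a|,|b|\le2E$. In case (c), $\rho$ is constant on $[-\delta,\delta]^2$.*

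**Proof.** For each orientation of the neighbors, $a$ and $b$ are linearly independent forms in the Gaussian couplings. Summing over orientations gives the upper bound.

For the lower bound we force the neighbors into a known state. Take $y=e_1$. The shell

$$\big([-1,2]\times[-1,1]^{d-1}\big)\setminus\{0,y\}$$

is connected. Choose a spanning tree of it, rooted at a corner. Require all bonds that touch the shell or the pair, other than tree bonds, to have modulus at most one. Require the tree couplings to be positive and to grow so fast toward the root that each site's bond to its parent exceeds the sum of the moduli of its other bonds by at least one. These conditions have positive probability.

No neighbor of the pair is then soft. By Proposition 2(ii), all shell spins are parallel, say positive. Require also $J_{0y}\in[\frac14,\frac12]$, and take

$$\mathsf A=(+,+),\qquad \mathsf M=(-,+),\qquad \mathsf B=(-,-).$$

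Then $a=2(h_0+J_{0y})$ and $b=2(J_{0y}-h_y)$. Under the stated constraints, these have a joint density bounded below near $(0,0)$. The fourth state lies $4J_{0y}-b$ above $\mathsf A$, so it is excluded by (ii). This gives the lower bound.

In case (c), fix $y$ and condition on all couplings except the vector $\mathbf J$ of the $4d-1$ bonds touching the pair. These bonds form a tree. Their variables $\sigma_{ij}=S_iS_j$ have Gibbs weight proportional to $e^{-\Phi(\sigma)/T_0}$, with

$$\Phi(\sigma)=\Phi_{\rm out}(\sigma)-\mathbf J\cdot\sigma .$$

The term $\Phi_{\rm out}$ is independent of $\mathbf J$ and is unchanged by flipping $0$ or $y$.

Fix the pattern $\sigma^{\mathsf M}$. Decompose $\mathbf J$ into $(a,b)$ and an orthogonal Gaussian part $\mathbf J^\perp$, which is independent of $(a,b)$. Let $I$ be the set of bonds on which a pattern $\sigma$ differs from $\sigma^{\mathsf M}$. The linear part of $\Phi(\sigma)-\Phi(\sigma^{\mathsf M})$ is $2\sum_{e\in I}J_e\sigma_e^{\mathsf M}$.

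The forms $-a$ and $-b$ correspond to the sets of bonds at $0$ and at $y$. These two sets overlap, and neither contains the other. A linear combination of their indicators is therefore an indicator only in the three cases $\sigma=\sigma^{\mathsf A},\sigma^{\mathsf M},\sigma^{\mathsf B}$.

For every other pattern, the difference at $a=b=0$ has a bounded density as a function of $\mathbf J^\perp$. With probability $1-O(\delta)$, all these differences exceed a large multiple of $\delta$ in modulus. Throughout $|a|,|b|\le\delta$, the total weight of the three patterns is then within $O(\epsilon)$ of an indicator depending only on $\mathbf J^\perp$. It equals one if they minimize $\Phi$ at $a=b=0$.

The Gaussian density of $(a,b)$ is constant on this square up to a factor $1+O(\delta)$. Requiring that there be no third soft site and no third permitted side costs $O(\delta^3)$. Summing over $y$ and $\sigma^{\mathsf M}$ completes the proof. ∎

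### D. How does a pair relax?

Suppose first that $\min(a,b)\le E/2$. The lowest state can then be reached from the others with no uphill step larger than $E/2$. At temperature $T$ this happens in unit time with probability at least $c\epsilon^{\alpha/2}$. These classes equilibrate long before time $t$.

Now let $a,b>E/2$. The rates $f_a=f(a)$ and $f_b=f(b)$ are at most $\epsilon^c$ throughout the experiment. The populations obey

$$\dot p_{\mathsf A}=-f_ap_{\mathsf A}+(1-f_a)p_{\mathsf M},\qquad \dot p_{\mathsf B}=-f_bp_{\mathsf B}+(1-f_b)p_{\mathsf M}.$$

It follows that $\dot p_{\mathsf M}\le\epsilon^c-p_{\mathsf M}$, so $p_{\mathsf M}=O(\epsilon^c)$ at all times. The imbalance $m=p_{\mathsf A}-p_{\mathsf B}$ satisfies exactly

$$\dot m=-\gamma\left[m-\frac{f_b-f_a}{f_a+f_b}(1+p_{\mathsf M})\right],\qquad\gamma=\frac{f_a+f_b}2. \tag{8}$$

Put $\Delta=a-b$ and $m_T=\tanh(\Delta/2T)$. The target value in Eq. (8) is the corresponding hyperbolic tangent at the current temperature, up to $O(\epsilon^c)$.

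To solve Eq. (8), introduce a Poisson process of *refreshments* with the time-dependent rate $\gamma$. Let $T_{\rm last}$ be the temperature at the last refreshment before arrival at $T$, or $T_0$ if there is none. Variation of constants and Proposition 2(iii) give

$$m_T-m(t)=(m_T-m_{\rm arr})e^{-\gamma t}+O(\epsilon^c),\qquad m_{\rm arr}=\mathbb E\tanh\frac{\Delta}{2T_{\rm last}}. \tag{9}$$

From here on, $\gamma$ is evaluated at $T$. The errors do not accumulate in time, because the weights in the solution sum to one. Their total effect on either observable is $O(\epsilon^c\delta^2/h)=o(\epsilon)$.

*The correlation.* Starting from $\mathsf A$ or $\mathsf B$, the mean of $1-S_0(t)S_0(t+\tau)$ is $(1\mp m_T)(1-e^{-\gamma\tau})+O(\epsilon^c)$. The class therefore contributes

$$\frac1T\,m_T\,[m_T-m(t)]\,(1-e^{-\gamma\tau})$$

to $\chi-\chi_{\rm st}$.

*The response.* Let $s$ be the spin at the origin in $\mathsf A$, and $s'$ the spin at $y$ in $\mathsf B$. The field shifts $a$ by $2hs$ and $b$ by $2hs'$. It changes the rate to

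$$\gamma_h=\gamma\Big\{1-\frac hT\big[s(1-m_T)+s'(1+m_T)+o(1)\big]\Big\}.$$

The zero-field magnetization vanishes by symmetry, so we may subtract it. The class then contributes

$$\frac sh\,[m(t)-m_T]\big(e^{-\gamma_h\tau}-e^{-\gamma\tau}\big)\simeq\frac1T[m_T-m(t)]\,\gamma\tau e^{-\gamma\tau}\big[m_T-1-ss'(1+m_T)\big].$$

The term containing $ss'$ averages to zero at $J_0=0$, by a gauge transformation at $y$. The term $-1$ gives a contribution odd under $a\leftrightarrow b$, which also averages to zero. The linearization is valid pointwise at fixed $\gamma\tau$, and $|e^{-\gamma_h\tau}-e^{-\gamma\tau}|\le C(h/T)\gamma\tau$ supplies the domination needed below.

For both observables we obtain

$$X-X_{\rm st}=\frac1T\int_{a,b>E/2}\nu(da\,db)\;m_T\,(m_T-m_{\rm arr})\,w(\gamma)+o(T). \tag{10}$$

Replace $\gamma$ by $(e^{-a/T}+e^{-b/T})/2$, which changes $w$ by $O(\epsilon^c)$. With $u=\Delta/T$, the measure becomes $da\,db=T^2\,du\,d\gamma/\gamma$. The integrand is bounded by $Ce^{-c|u|}\gamma t\,e^{-\gamma t}$, because $|m_T-m_{\rm arr}|\le2e^{-|\Delta|/T_0}$. We may therefore take limits at fixed $u$ and $\gamma t$, uniformly in $L$.

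In that limit $a,b=E+O(\epsilon)$, so the refreshment rate at a temperature $T'$ is of order $e^{-E/T'}$. The mean number of refreshments in a stop diverges if its reach exceeds $E$, and vanishes if its reach is below $E$. The same holds for any fixed piece of a ramp, using the reach at its warm end. A ramp always has smaller reach than an adjoining stop at the same temperature, and a final heating ramp has reach below $E$.

Hence $T_{\rm last}/T_f\to1$ in probability, and

$$m_T(m_T-m_{\rm arr})\to K(u,T_f/T).$$

Lemma 3 now gives Eq. (4). Outside $0<a,b\le2E$ we extend $\rho$ within $[c,C]$, as a constant in case (c), which costs only $o(T)$. The elementary integrals over $\gamma$ give Eqs. (5) and (6). This proves Theorem 1. ∎

## III. Rejuvenation

### A. When is rejuvenation full?

We compare direct cooling to $T_2$ with cooling interrupted by a stop at $T_1>T_2$. We assume that the stop is at least as long as the observation, $\alpha_1\ge\alpha$. Define

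$$T_*=\min\Big(T_0,\ T_2\frac{\ln t}{\ln t_{\rm cool}}\Big)>T_2 .$$

In case (a) the second argument is always the smaller. For $\alpha_c=0$ we have $T_*=T_0$.

**Corollary 4.** *In both protocols, the aging signal $X-X_{\rm st}$ lies between $cT_2$ and $CT_2$. The two signals differ by $o(T_2)$ if and only if*

$$T_2\ln t\le T_1\ln t_{\rm cool}\qquad\text{(full rejuvenation).} \tag{11}$$

*Otherwise the stop lowers the signal by at least $cT_2$. In case (c),*

$$\frac{X_{\rm stop}-X_{\rm st}}{X_{\rm direct}-X_{\rm st}}\ \longrightarrow\ \frac{G\big(\min(T_1,T_*)/T_2\big)}{G(T_*/T_2)}. \tag{12}$$

**Proof.** Direct cooling has $T_f=T_*$. The stop has reach $T_1\ln t_1>T_2\ln t$, so the interrupted protocol has $T_f=\min(T_1,T_*)$. These are equal exactly when Eq. (11) holds. Now apply Eq. (4), using the strict monotonicity of $K$ and the bounds on $\rho$. ∎

This proves Eq. (1) and its converse. The stop is not idle: by Theorem 1, the sample ages during it by an amount of order $T_1$, comparable to the signal at $T_2$. The ratio $T_1/T_2$ may be arbitrarily close to one, provided that $\ln t/\ln t_{\rm cool}$ is closer still.

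Equation (12) also gives exact counterparts of four numerical findings of Ref. [2].

- With instantaneous temperature changes, rejuvenation is never full.
- The restarted signal grows with $T_1/T_2$ and saturates at large $t_1$.
- A partially rejuvenated curve is a multiple of the direct curve. It is not a copy shifted by an effective age.
- The aging function in Eq. (6) is steepest in $\ln\tau$ at $\tau=t$, whatever its amplitude. The position of this peak cannot distinguish full from partial rejuvenation.

### B. Does chaos play any part?

The test for chaos in Ref. [2] compares $C_4(r)=\langle S^a_0S^a_rS^b_0S^b_r\rangle$ for independent replicas held at equal and at different temperatures.

By Proposition 2, a given spin flips after time zero with probability $O(\epsilon\Lambda)$. Whichever temperatures the replicas reach, $C_4$ stays within $O(\epsilon\Lambda)$ of its value at time zero, uniformly in $r$. Within one run, the configurations at $T_1$ and $T_2$ have overlap $1-O(\epsilon\Lambda)$. The slow pairs show no level crossings either, since the sign of $m_T$ does not depend on $T$.

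This leaves open equilibrium chaos at $J_0=0$ on lengths that the dynamics never explores. To remove that possibility too, take $J_0$ large. Corollary 4 still holds for $\chi$.

In a box with positive boundary spins and $T\le2$, a given Peierls contour $\Gamma$ has thermal probability at most

$$\min\big(1,e^{-2\sum_\Gamma J/T}\big)\le e^{-\sum_\Gamma J}.$$

The disorder average of this bound is $e^{-(J_0-1/2)|\Gamma|}$. At most $C^\ell$ contours of size $\ell$ surround a given site. For large $J_0$, the mean magnetization thus exceeds $0.9$ at every $T\le2$, in boxes of any size.

Since $xx'\ge x+x'-1$ for $x,x'\le1$, equilibrium replicas at any two such temperatures have mean overlap at least $0.8$. Full rejuvenation therefore also occurs in a short-range model whose equilibrium states do not decorrelate with temperature at any length.

## IV. Memory

Consider the complete cycle, with the measurement made a time $t$ after the return to $T_1$. The reference sample remains at $T_1$ and is measured at age $t_1+t$.

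**Corollary 5.** *If*

$$T_1\ln t>T_2\ln t_2\qquad\text{(perfect memory),} \tag{13}$$

*then $X_{\rm cycle}-X_{\rm ref}=o(T_1)$. If the inequality is strictly reversed, $X_{\rm ref}-X_{\rm cycle}\ge cT_1$.*

**Proof.** Regard the reference sample as arriving at $T_1$ again after the time $t_1$. Equation (10), which needs no assumption on the reach of earlier stops, then applies to both samples with $E=T_1\ln t$. They differ only through $m_{\rm arr}$.

The largest reach during the excursion is $\max(T_2\ln t_2,\,T_1\ln t_{\rm cool})$. Under Eq. (13) this is below $E$. With probability tending to one, the excursion contains no refreshment. The two values of $m_{\rm arr}$ then agree in the limit, and dominated convergence gives the first claim.

In the opposite case, the last refreshment of the cycled sample occurs during the stop at $T_2$, with probability tending to one. Thus $m_{\rm arr}\to\tanh(\Delta/2T_2)$. The reference sample has never been below $T_1$, so its imbalance has modulus at most $\tanh(|\Delta|/2T_1)$. In the limit, the difference of the integrands is at least $-K(u,T_2/T_1)w(\gamma)$, which is positive for $u\ne0$. Lemma 3 gives the second claim. ∎

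The transient after reheating thus lasts until $t_2^{T_2/T_1}$, in agreement with the estimate of Ref. [2].

Comparing Corollaries 4 and 5 gives a further result. Suppose $t_1\ge t_2$. Memory is perfect on *every* scale $\alpha>\alpha_c$ exactly when $T_2\ln t_2\le T_1\ln t_{\rm cool}$. This is also the condition for rejuvenation to be full throughout the second stage. Full rejuvenation and transient-free memory are therefore equivalent in this regime. For example, both hold when $T_1=2T_2$ and $t_1=t_2=t_{\rm cool}^{3/2}$.

## V. Discussion

### A. Origin of the effects

The physical ingredients are familiar. Small clusters were treated as two-level systems in Ising spin glasses by Dasgupta, Ma and Hu [10], and Huse and Fisher studied how such systems freeze during cooling [11]. The fictive temperature goes back to Tool [12]. Bouchaud and co-workers proposed that the reweighting of two levels causes rejuvenation [4]. The logarithm in Eq. (5) is characteristic of a rate distribution $d\gamma/\gamma$ [13].

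The proof also borrows two standard ideas: relative entropy as a Lyapunov function [14], and the use of the energy to limit the number of downhill flips [15].

Two-level descriptions usually assume independent units with a given distribution of barriers. Here the units, their independence and their density follow from Eq. (2). The main difficulty is that a thermal flip could trigger an avalanche, so that a stop might change the surroundings of the fast spins and hence the signal at $T_2$. Proposition 2 excludes this at the required accuracy, without any assumption about the spin-glass phase.

### B. Limits of the result

The theorem concerns Ising spins. It does not cover the isotropic Heisenberg model simulated in Ref. [2], whose spin waves prevent the surroundings of a cluster from freezing.

It is also asymptotic. Its regime has $T\ln t\ll1$ and a signal of order $T$, carried by pairs of spins. It does not address the growth of a large correlation length nearer $T_c$. It shows that full rejuvenation does not imply chaos, but it does not show that chaos is absent from experiments or from the simulations of Ref. [8].

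Finally, uninterrupted cooling from high temperature is treated only for $L^d\le\epsilon^{-\kappa}$. For unrestricted $L$ we need the preliminary anneal, which is common to both protocols and typically much longer than the later stops.

## VI. Summary

We have derived the low-temperature aging of the Gaussian Ising Edwards-Anderson model for arbitrary sequences of stops and ramps on polynomial time scales. Given the preparation, the thermal history enters through one fictive temperature for each barrier height.

The model shows full rejuvenation and perfect memory through a mechanism that involves no temperature chaos. The cooling-rate condition proposed by Berthier and Young is necessary as well as sufficient, and it also marks the disappearance of the memory transient. When it fails, Eq. (12) gives the degree of rejuvenation for an equilibrated start, with no adjustable parameter.
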